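\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]

\title{Independence and Negative Dominance:\\ A Proof in Four Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lederman has shown that an agent who ranks two-dimensional outcomes by the Pareto order, and is risk neutral along each dimension separately, cannot satisfy both Independence and Negative Dominance. This paper proves his theorem by a chain of four comparisons between lotteries on three equally likely states. The proof applies Independence three times rather than six, Pareto once rather than twice, and risk neutrality along three lines rather than four. The last two counts are shown to be the least possible.
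\end{abstract}

\section{Introduction}

An agent who cares about two goods may have no settled rate of exchange between them. The usual way to extend such incomplete preferences to lotteries, going back to \citet{aumann1962}, keeps the Independence axiom. \citet{lederman2023} shows that this has a cost. His axiom of Negative Dominance allows a strict preference between two lotteries only if some possible outcome of the first is strictly preferred to some possible outcome of the second. His main impossibility result (his Proposition 2.2) is that, against a modest background, the two axioms cannot both hold.

In this paper I give a simpler proof of that result, with its hypotheses unchanged. The idea can be seen in an example. Write $(x,y)$ for a gain of $x$ pounds of tea and $y$ pounds of coffee. An agent who is risk neutral about coffee will accept one chance in three of $(0,2)$ against two chances in three of $(0,-1)$. Being risk neutral about tea as well, she does not mind if her two chances of $(0,-1)$ are spread out to $(-2,-1)$ and $(2,-1)$. Now make her a gift, raising $(-2,-1)$ to $(-2,2)$. She strictly prefers the resulting lottery to the status quo. But the improved outcome has the same amount of coffee as $(0,2)$, so these two can be averaged to $(-1,2)$. All that is left is $(-1,2)$ and $(2,-1)$, and she prefers neither to the status quo.

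Section \ref{impossibility} gives the proof: \ref{setup} states the axioms, \ref{mainsection} proves the theorem, and \ref{relaxcp} and \ref{relaxue} show that the same steps yield two of Lederman's generalizations. Section \ref{twolines}, on which nothing earlier depends, shows that no proof can use risk neutrality on fewer lines. Section \ref{related} discusses related work.

\section{Impossibility Results}\label{impossibility}

\subsection{General Setup}\label{setup}

The framework and axioms are those of \citet{lederman2023}. Outcomes are points of $\mathbb R^2$, and $\Delta$ is the set of finitely supported lotteries over them. An outcome is identified with the lottery that yields it for sure. Preferences are a reflexive, transitive relation $\succeq$ on $\Delta$, with strict part $\succ$ and symmetric part $\sim$. I write $f\bowtie g$ when neither $f\succeq g$ nor $g\succeq f$.

The mixture $\alpha f+(1-\alpha)g$ is abbreviated $f\alpha g$. The lottery $a/b$ gives probability $\frac12$ to each entry, and $a/b/c$ gives probability $\frac13$ to each entry; entries may repeat. The coordinatewise mean of $f$ is $exp(f)$. A lottery is \emph{unidimensional} if its support lies on a single horizontal or vertical line.

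\begin{description}
\item[Pareto] $(x,y)\succeq(x',y')$ whenever $x\ge x'$ and $y\ge y'$.
\item[Converse Pareto] $(x,y)\succeq(x',y')$ only if $x\ge x'$ and $y\ge y'$.
\item[Unidimensional Expectations] Every unidimensional $f$ satisfies $f\sim exp(f)$.
\item[Independence] For all $f,g,h\in\Delta$ and $\alpha\in(0,1)$, $f\succeq g$ is equivalent to $f\alpha h\succeq g\alpha h$.
\item[Negative Dominance] $f\succ g$ only if some outcome in the support of $f$ is strictly preferred to some outcome in the support of $g$.
\end{description}

Since Independence is an equivalence, mixing with a common lottery preserves $\succ$ as well as $\sim$.

\subsection{Unidimensional Expectations and Independence}\label{mainsection}

\begin{proposition}[Lederman]\label{main}
No preorder on $\Delta$ satisfies Pareto, Converse Pareto, Unidimensional Expectations, Independence, and Negative Dominance.
\end{proposition}

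\begin{proof}
Suppose one does. Then
\begin{align}
(0,0)\ &\sim\ (0,2)\,/\,(0,-1)\,/\,(0,-1) \label{s1}\\
&\sim\ (0,2)\,/\,(-2,-1)\,/\,(2,-1) \label{s2}\\
&\prec\ (0,2)\,/\,(-2,2)\,/\,(2,-1) \label{s3}\\
&\sim\ (-1,2)\,/\,(-1,2)\,/\,(2,-1). \label{s4}
\end{align}
Step \eqref{s1} is Unidimensional Expectations. Each later step is one application of Independence: in \eqref{s2} to $(0,-1)\sim(-2,-1)/(2,-1)$, in \eqref{s3} to $(-2,-1)\prec(-2,2)$, and in \eqref{s4} to $(0,2)/(-2,2)\sim(-1,2)$. The two indifferences hold by Unidimensional Expectations, and the strict preference by Pareto and its converse.

So the last lottery is strictly preferred to $(0,0)$. By Converse Pareto, neither of its outcomes is. This contradicts Negative Dominance.
\end{proof}

The figure shows the lotteries in lines \eqref{s2}, \eqref{s3} and \eqref{s4}. The hollow points are the ones just replaced.

\begin{center}
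\begin{tikzpicture}[scale=.58]
\foreach \s in {0,8,16}{
  \begin{scope}[shift={(\s,0)}]
  \draw[help lines,gray!60,dashed] (-2.9,-1.9) grid (2.9,2.9);
  \draw (-3,0)--(3,0);
  \draw (0,-2)--(0,3);
  \fill (2,-1) circle[radius=.17];
  \end{scope}}
\draw[<->,thick,red] (-1.75,-1)--(1.75,-1);
\draw[fill=white] (0,-1) circle[radius=.17];
\fill (0,2) circle[radius=.17];
\fill (-2,-1) circle[radius=.17];
\node at (4,.5) {\Large$\prec$};
\begin{scope}[shift={(8,0)}]
\draw[->,thick,red] (-2,-.8)--(-2,1.75);
\draw[fill=white] (-2,-1) circle[radius=.17];
\fill (0,2) circle[radius=.17];
\fill (-2,2) circle[radius=.17];
\end{scope}
\node at (12,.5) {\Large$\sim$};
\begin{scope}[shift={(16,0)}]
\draw[->,thick,red] (-1.8,2)--(-1.28,2);
\draw[->,thick,red] (-.2,2)--(-.72,2);
\draw[fill=white] (-2,2) circle[radius=.17];
\draw[fill=white] (0,2) circle[radius=.17];
\fill (-1,2) circle[radius=.24];
\end{scope}
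\end{tikzpicture}
\end{center}

\begin{remark}
Both final outcomes are incomparable with $(0,0)$. So, as in Lederman's proof, all that is needed of Negative Dominance is that a lottery preferred to an outcome have some outcome comparable with it. For $\mathbb R^n$ with $n>2$, hold the other coordinates at $0$.
\end{remark}

\subsection{Relaxing Converse Pareto}\label{relaxcp}

Lederman's Fact 2.1 replaces Converse Pareto by two particular incomparabilities. Up to scale, they are the two at which the chain above ends.

\begin{fact}
If $(-a/2,b)\bowtie(0,0)$ and $(a,-b/2)\bowtie(0,0)$ for some $a,b>0$, then Pareto, Unidimensional Expectations, Independence, and Negative Dominance cannot all hold.
\end{fact}

\begin{proof}
The four axioms are unaffected by positive rescalings of the coordinates, so take $a=b=2$. The proof of Proposition \ref{main} applies once we check that $(-2,-1)\prec(-2,2)$. Pareto gives the weak preference. If it were an indifference, then
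$$(-3,2)/(-1,2)\sim(-2,2)\sim(-2,-1)\sim(-3,-1)/(-1,-1)\preceq(-3,2)/(-1,-1),$$
by Unidimensional Expectations and, at the end, Pareto and Independence. Cancelling $(-3,2)$ by Independence gives $(-1,2)\preceq(-1,-1)\preceq(0,0)$, contrary to hypothesis.
\end{proof}

\subsection{Relaxing Unidimensional Expectations}\label{relaxue}

Lederman's Proposition 2.5 replaces risk neutrality by two existence axioms.

\begin{description}
\item[Unidimensional Continuity] Whenever outcomes $a\succ b\succ c$ lie on one horizontal or vertical line, $b$ is indifferent to some mixture of $a$ and $c$.
\item[Unidimensional Certainty Equivalents] Every unidimensional $f$ is indifferent to an outcome $o$ that shares a horizontal or vertical line with its support. If the support contains a strictly ranked pair, then $o'\succ o\succ o''$ for some $o',o''$ in the support.
\end{description}

\begin{proposition}[Lederman]
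Proposition \ref{main} remains true with these two axioms in place of Unidimensional Expectations.
\end{proposition}

\begin{proof}
By Unidimensional Continuity, there are $\alpha,\beta$ with $(0,0)\sim(0,2)\,\alpha\,(0,-1)$ and $(0,-1)\sim(-2,-1)\,\beta\,(2,-1)$. By Converse Pareto, both lie in $(0,1)$. With these weights, steps \eqref{s1}--\eqref{s3} show that $(0,0)$ is strictly worse than a lottery whose support consists of $(0,2)$, $(-2,2)$ and $(2,-1)$. In step \eqref{s4}, replace the part of this lottery on $(0,2)$ and $(-2,2)$ by its certainty equivalent $o$. Since $(0,2)\succ o\succ(-2,2)$, Converse Pareto gives $o=(x,2)$ with $x<0$. Neither $o$ nor $(2,-1)$ is preferred to $(0,0)$, so Negative Dominance fails.
\end{proof}

\section{Negative Dominance with Expectations on Two Lines}\label{twolines}

The proof of Proposition \ref{main} uses one instance of Pareto and three of Unidimensional Expectations. The use of Pareto cannot be dropped: the relation that holds between $f$ and $g$ just when $exp(f)=exp(g)$ satisfies the other four axioms. I now show that two instances of Unidimensional Expectations are never enough. Indeed, all the instances on any two lines are not enough.

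\begin{proposition}\label{consistency}
Let each of $L$ and $L'$ be a horizontal or vertical line. Some preorder on $\Delta$ satisfies Pareto, Converse Pareto, Independence, and Negative Dominance, and has $f\sim exp(f)$ for every $f$ supported on $L$ or on $L'$.
\end{proposition}

\begin{proof}
We may assume $L\ne L'$. Put $K=L\cup L'$. Write $z>w$ if $z\ge w$ coordinatewise and $z\neq w$; ``strictly increasing'' refers to this order. Write $\delta_z$ for the point mass at $z$. For $u:\mathbb R^2\to\mathbb R$ and finitely supported $m:\mathbb R^2\to\mathbb R$, put $u(m)=\sum_z m(z)u(z)$.

\emph{The preorder.} Let $N$ be the linear span of the functions $f-\delta_{exp(f)}$, for $f$ supported on $L$ or on $L'$. Each $n\in N$ vanishes off $K$, and $u(n)=0$ whenever $u$ is affine on $L$ and on $L'$. Declare $f\succeq g$ if
\begin{equation}\label{cone}
f-g=n+\sum_i c_i(\delta_{z_i}-\delta_{w_i}),\qquad n\in N,\quad c_i>0,\quad z_i>w_i,
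\end{equation}
where the sum is finite and may be empty. The right-hand sides form a convex cone containing $0$, so $\succeq$ is a preorder satisfying Independence. Pareto and the required indifferences are built in. Applying the two coordinate functions to \eqref{cone} gives Converse Pareto.

For Negative Dominance, suppose that $f\succ g$, with supports $S$ and $T$, and that $s>t$ holds for no $s\in S$, $t\in T$. The sum in \eqref{cone} is nonempty, since otherwise $g\succeq f$.

\emph{Reducing the sum.} If $z_i=w_j$, subtract $c=\min\{c_i,c_j\}$ from both coefficients, discard zero terms, and add the term $c(\delta_{z_j}-\delta_{w_i})$. This preserves \eqref{cone} and leaves the sum nonempty. It lowers the number of terms involving the point $z_i$, and creates no new upper or lower point. Treating one point at a time, we may therefore assume that no $z_i$ is a $w_j$. As $n$ vanishes off $K$, it follows that every $z_i$ lies in $K\cup S$ and every $w_i$ in $K\cup T$.

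\emph{Separating the supports.} Let $\varphi(x,y)=\min\{x,y\}+\varepsilon(x+y)$. Each vector $s-t$ is zero or has a negative coordinate, so we can fix $\varepsilon>0$ with $\varphi(s-t)\le0$ for all $s\in S$, $t\in T$. Then $v(z)=\max_{t\in T}\varphi(z-t)$ is strictly increasing, with $v\le0$ on $S$ and $v\ge0$ on $T$. It is continuous and runs from $-\infty$ to $\infty$ along every horizontal or vertical line, so it has exactly one zero on each.

There is a strictly increasing $\ell:K\to\mathbb R$ which is affine on each of $L,L'$ and has the same zeros, hence the same sign, as $v$ on $K$:
\begin{itemize}
\item If the lines are parallel, say horizontal at heights $y_0<y_1$, the zeros $(p_0,y_0)$ and $(p_1,y_1)$ have $p_0>p_1$. Take $\ell(x,y_j)=x-p_j$.
\item If they cross, put the origin at the crossing. The zeros $(p,0)$ and $(0,q)$ have $\operatorname{sgn}p=\operatorname{sgn}q=-\operatorname{sgn}v(0,0)$. Take $\ell(x,y)=x+y$ if $p=q=0$, and $\ell(x,y)=x/|p|+y/|q|-\operatorname{sgn}p$ otherwise.
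\end{itemize}

\emph{The contradiction.} Let $u=\ell$ on $K$ and $u=0$ elsewhere. Then $u\le0$ on $S$ and $u\ge0$ on $T$, so $u(f)\le u(g)$. But $u(z_i)>u(w_i)$ for every $i$. If both points lie in $K$, this holds because $\ell$ is strictly increasing. If only $w_i$ does, then $z_i\in S$, so $v(w_i)<v(z_i)\le0$ and $u(w_i)<0=u(z_i)$. The case where only $z_i$ does is symmetric. If neither does, then $z_i\in S$ and $w_i\in T$, which we have excluded. Applying $u$ to \eqref{cone} now gives $u(f)>u(g)$, a contradiction.
\end{proof}

\section{Related Work}\label{related}

The results of Section \ref{impossibility} are due to \citet{lederman2023}, and so is the general strategy of spreading a sure outcome along lines, improving the result, and averaging along other lines. His proof is the simplest earlier one known to me. It spreads the origin over a cross of four points, moves two arms of the cross, and averages twice, so that each final outcome needs its own improvement and its own averaging. What is new here is to make the second spread along a line \emph{below} the origin. This produces the final outcome $(2,-1)$ at once, and a single improvement and a single averaging dispose of the remaining two points. The two proofs compare as follows.

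\begin{center}
\begin{tabular}{lcc}
 & Lederman & Section \ref{mainsection}\\ \hline
Applications of Independence & 6 & 3\\
Instances of Unidimensional Expectations & 4 & 3\\
Pareto improvements & 2 & 1\\
Distinct outcomes mentioned & 9 & 7\\
Largest support of a lottery & 4 & 3
\end{tabular}
\end{center}

\noindent The comparison is with the arXiv paper. \citet{ledermanmarbles} is a philosophical companion to it, of which I have seen only the abstract.

\citet{tarsney2025} derive a conflict with Negative Dominance from a two-state example. Their premise, Personal Good, compares lotteries directly through the prospects they give to each individual. Nothing of that kind is assumed in Proposition \ref{main}, so their argument does not by itself prove it. Earlier, \citet{manzini2008} and \citet{hare2010} found that stronger relatives of Negative Dominance conflict with stochastic dominance.

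Proposition \ref{consistency} is, to my knowledge, new. The device used there, of describing a preorder that satisfies Independence by a convex cone of differences of lotteries, is standard; see \citet{aumann1962} and \citet{dubra2004}.

\section{Conclusion}

The conflict between Independence and Negative Dominance needs only three equally likely states, one Pareto improvement, and risk neutrality on three lines. The improvement cannot be omitted, and risk neutrality on two lines produces no conflict at all.

\begin{small}
\begin{thebibliography}{9}

\bibitem[Aumann(1962)]{aumann1962}
Robert J. Aumann. Utility theory without the completeness axiom. \emph{Econometrica}, 30:445--462, 1962.

\bibitem[Dubra et~al.(2004)]{dubra2004}
Juan Dubra, Fabio Maccheroni, and Efe A. Ok. Expected utility theory without the completeness axiom. \emph{Journal of Economic Theory}, 115:118--133, 2004.

\bibitem[Hare(2010)]{hare2010}
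Caspar Hare. Take the sugar. \emph{Analysis}, 70:237--247, 2010.

\bibitem[Lederman(2023)]{lederman2023}
Harvey Lederman. Incompleteness, independence, and negative dominance. arXiv:2311.08471, 2023.

\bibitem[Lederman(forthcoming)]{ledermanmarbles}
Harvey Lederman. Of marbles and matchsticks. \emph{Oxford Studies in Epistemology}, volume 8, forthcoming.

\bibitem[Manzini and Mariotti(2008)]{manzini2008}
Paola Manzini and Marco Mariotti. On the representation of incomplete preferences over risky alternatives. \emph{Theory and Decision}, 65:303--323, 2008.

\bibitem[Tarsney et~al.(2025)]{tarsney2025}
Christian Tarsney, Harvey Lederman, and Dean Spears. A dominance argument against incompleteness. \emph{Philosophical Review}, 2025. arXiv:2403.17641.

\end{thebibliography}
\end{small}

\end{document}
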